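\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Bertini's theorem for $F$-rationality is true in $\PP^5$ and false in $\PP^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We determine all pairs $(d,N)$ for which Bertini's theorem fails for $F$-rational $d$-dimensional subvarieties of $\PP^N_k$. It fails if and only if either $d\geq4$ and $N\geq d+2$, or $d=3$ and $N\geq\max\{6,p+2\}$. In each of these cases we construct a projective counterexample none of whose hyperplane sections is $F$-injective.
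\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, rational singularities pass from a variety to its general hyperplane sections. We study how much room is needed for the analogous statement to fail in prime characteristic. Fix an algebraically closed field $k$ of characteristic $p>0$ and consider the following assertion.
\begin{enumerate}[label=$(\mathrm{B}_{d,N})$,leftmargin=5em]
\item If $X\subseteq\PP^N_k$ is a locally closed $F$-rational variety of dimension $d$, then $X\cap H$ is $F$-rational for a general hyperplane $H$.
\end{enumerate}
The conclusion holds if $X$ is strongly $F$-regular \cite{SZ13}, and more generally if $X$ is $F$-pure \cite{DSPS25}. Polstra and Simpson \cite{PS26} showed that some such hypothesis is needed: over $k=\overline{\mathbb F_2}$ they gave an affine counterexample to $(\mathrm B_{9,19})$ and a projective counterexample to $(\mathrm B_{9,29})$. We decide $(\mathrm B_{d,N})$ for all $k$, $d$, and $N$. Set
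\[
N(d,p):=\begin{cases}\max\{6,\,p+2\}&\text{if }d=3,\\ d+2&\text{if }d\geq4.\end{cases}
\]

\begin{Theoremx}\label{main:examples}
Let $d\geq3$ and $N=N(d,p)$. There exist a closed $F$-rational subvariety $X\subseteq\PP^N_k$ of dimension $d$ and a projective curve $\Gamma\subseteq X$ such that no effective Cartier divisor on $X$ meeting $\Gamma$ is $F$-injective. In particular, in any projective embedding of $X$, the section $X\cap H$ fails to be $F$-injective for every hyperplane $H\not\supseteq X$.
\end{Theoremx}

The source of the failure is the one found in \cite{QGSS24} and exploited in \cite{PS26}: over an imperfect residue field, an injective Frobenius action on local cohomology can send independent socle elements to dependent ones. To realize this in small codimension we do not use Veronese subrings or projections. Instead we pull back a fixed Cohen--Macaulay cone by homogeneous forms vanishing on $\Gamma$. The Frobenius action on socles along $\Gamma$ depends only on these forms modulo the Frobenius power of the ideal of $\Gamma$, and the remaining freedom controls the singularities elsewhere.

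None of the values $N(d,p)$ can be lowered, even if $X$ is only locally closed.

\begin{Theoremx}\label{main:bertini}
The assertion $(\mathrm B_{d,N})$ holds if $d\leq2$, or if $d\geq3$ and $N<N(d,p)$.
\end{Theoremx}

Thus in every characteristic, Bertini's theorem for $F$-rationality holds in $\PP^N_k$ exactly when $N\leq5$. In characteristic two, both pairs $(9,19)$ and $(9,29)$ of \cite{PS26} are replaced by the optimal pair $(3,6)$.

The content of Theorem~\ref{main:bertini} lies in dimension three. As in Sato's work on log canonical threefolds \cite{Sat23} (see also \cite{ST17}), it is a question about surface singularities over an imperfect field. For multiplicity at most three we differentiate with respect to the coefficients of the hyperplane; varying an inseparable base change is also a key step, for another purpose, in \cite{Kaw26}. For multiplicity less than $p$ we show that an element killed by Frobenius after base change must lie on a line defined over the ground field. The use of logarithmic one-forms to study this kernel goes back to Hara and Watanabe \cite{HW96,Har98}, and Shibata \cite{Shi20} related $F$-rationality to multiplicity for graded surface singularities over algebraically closed fields.

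Theorem~\ref{main:examples} is proved in Section~\ref{sec:codim2} for $d\geq4$ and in Section~\ref{sec:threefolds} for $d=3$. Theorem~\ref{main:bertini} is proved in Section~\ref{sec:positive}.

\section{Preliminaries}

\subsection{Frobenius and tight closure}
Let $(R,\fm)$ be an $F$-finite Cohen--Macaulay local domain of dimension $d$, and let $F$ be the Frobenius action on $H^d_\fm(R)$. We write $0^*$ for the $F$-stable submodule of those $\eta$ for which some $c\neq0$ satisfies $cF^e(\eta)=0$ for all $e\gg0$. The ring $R$ is \emph{$F$-injective} if $F$ is injective, which can be tested on the socle, and \emph{$F$-rational} if $0^*=0$. We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For $0\neq h\in\fm$ we have $H^{d-1}_\fm(R/hR)=(0:_{H^d_\fm(R)}h)$, with Frobenius action $h^{p-1}F$. So if $\fm^{p-1}F(\eta)=0$ for a nonzero socle element $\eta$, then no $R/hR$ is $F$-injective.
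\item\label{F2} If $R$ is $F$-injective, and $F$-rational outside $V(J)$, then $J\cdot0^*=0$. Indeed, a power of each $c\in J$ kills $0^*$ \cite{Vel95}, so $F^e(c\eta)=c^{p^e}F^e(\eta)=0$ for $\eta\in0^*$ and $e\gg0$.
\item\label{F3} $F$-rationality ascends along smooth morphisms \cite{Vel95} and descends along faithfully flat ones.
\end{enumerate}

\subsection{Frobenius matrices}
By a \emph{model} we mean a Cohen--Macaulay subscheme $W=V(I)$ of $\A^M=\Spec S_0$, where $I$ is homogeneous for some positive weights. Let $c$ be its codimension and let $G_\bullet$ be the minimal graded free resolution of $S_0/I$, with $G_c=S_0^r$. Lift the Frobenius endomorphism of $S_0/I$ to a $p$-linear endomorphism of $G_\bullet$. On $G_c$ it has the form $\eta\mapsto U\eta^{[p]}$, and we call $U$ a \emph{Frobenius matrix} of $W$ (compare \cite{Lyu97}). Its columns are denoted $U_1,\dots,U_r$.

\begin{notation}\label{not:setup}
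Let $d=N-c\geq3$ and let $\Gamma\subseteq\PP^N$ be a smooth projective curve with ideal $J$. Let $\phi=(\phi_1,\dots,\phi_M)$ be forms in $J$ whose degrees are proportional to the weights. Put $X=\phi^{-1}(W)\subseteq\PP^N$, and \emph{assume that $X\smallsetminus\Gamma$ is $F$-rational of pure dimension $d$}. Then $\phi(I)$ has height $c$, so $G_\bullet$ pulls back to a resolution. Hence $X$ is arithmetically Cohen--Macaulay, connected, and normal by Serre's criterion. In particular it is a variety.

For a closed point $\tau\in\Gamma$ let $(S,\fm)=\cO_{\PP^N,\tau}$, $R=\cO_{X,\tau}$, and $E_S=H^N_\fm(S)$. Choose regular parameters $t,\zeta_1,\dots,\zeta_{N-1}$ of $S$ with $JS=(\zeta_1,\dots,\zeta_{N-1})$, and set $\zeta=\prod\zeta_i$. We also write $U$ for $\phi(U)$. The module $H^d_\fm(R)=H_c(G_\bullet\otimes E_S)$ is a submodule of $E_S^r$ containing $(0:_{E_S}J)^r$, with Frobenius action $\eta\mapsto U\eta^{[p]}$. Its socle consists of the classes $\langle\lambda\rangle:=[\lambda/t\zeta]$ with $\lambda\in k^r$, and
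\begin{equation}\label{eq:socle}
F\langle\lambda\rangle=\left[U\lambda^{[p]}/t^p\zeta^p\right].
\end{equation}
\end{notation}

\begin{lemma}\label{lem:criterion}
In Notation~\ref{not:setup}, suppose that $r=3$ and that there are $c_1,c_2,\theta_1,\theta_3\in\cO_{\Gamma,\tau}$ such that, with $\theta=(\theta_1,0,\theta_3)$,
\begin{enumerate}[label=(\alph*)]
\item $U_j\equiv c_j\zeta^{p-1}\theta\bmod J^{[p]}$ for $j=1,2$, and $JU_3\not\equiv0\bmod\fm^{[p]}$;
\item every nontrivial $k$-linear combination of $c_1$ and $c_2$ vanishes to order less than $p$ at $\tau$;
\item either $\theta_3$ is a unit, or $\theta_3$ has a simple zero at $\tau$ and $c_1\theta_1$ is a unit.
\end{enumerate}
Then $R$ is $F$-rational, and $R/hR$ is not $F$-injective for any $0\neq h\in\fm R$.
\end{lemma}

\begin{proof}
Suppose that $\eta\in(0:_{E_S}J)^3$ has nonzero third coordinate. For some $i$ the third coordinate of $t^i\eta$ spans the socle of $E_S$, and then $JF(t^i\eta)\neq0$ by (a). Hence $JF(\eta)\neq0$. On the other hand, for $\lambda=(\lambda_1,\lambda_2,0)\neq0$ we have
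\begin{equation}\label{eq:two}
F\langle\lambda\rangle=\left[(\lambda_1^pc_1+\lambda_2^pc_2)\,\theta/t^p\zeta\right],
\end{equation}
which is nonzero by (b) and (c). So $R$ is $F$-injective. By \ref{F2}, the $F$-stable module $0^*$ is killed by $J$, and therefore all of its elements have third coordinate zero.

Suppose $0^*\neq0$. Applying \eqref{eq:two} to a socle element of $0^*$ and multiplying by a power of $t$, we get $\langle\theta(\tau)\rangle\in0^*$. Thus $\theta_3(\tau)=0$ and $\langle(1,0,0)\rangle\in0^*$. The Frobenius image of this class has third coordinate $[c_1\theta_3/t^p\zeta]\neq0$, a contradiction.

Finally, choose $\lambda\neq0$ in \eqref{eq:two} so that $\lambda_1^pc_1+\lambda_2^pc_2$ vanishes at $\tau$. Then $F\langle\lambda\rangle$ is killed by $J+(t^{p-1})\supseteq\fm^{p-1}$, and \ref{F1} applies.
\end{proof}

The assumption on $X\smallsetminus\Gamma$ will be arranged with the next lemma.

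\begin{lemma}\label{lem:transverse}
Let $\Omega\subseteq\PP^N$ be open. For each $i$, let $V_i$ be a space of forms of degree $\deg\phi_i$ that generates $1$-jets at every point of $\Omega$. Fix finitely many smooth locally closed subvarieties of $\A^M$. After adding a general element of $V_i$ to each $\phi_i$, the map $\phi$ is transverse to these subvarieties on each standard affine chart of $\Omega$.
\end{lemma}

\begin{proof}
Consider a subvariety of codimension $b$ and a point of $\Omega$. The nontransverse $1$-jets at that point have codimension $b+(N-b+1)$ if $b\leq N$, and codimension $b$ otherwise. Both numbers exceed $\dim\Omega$.
\end{proof}

\subsection{Determinantal models}
Let $n>s\geq2$, and let $\ell_1,\dots,\ell_n$ be linear forms in $v_1,\dots,v_s$ with indeterminate coefficients. Let $W_{n,s}\subseteq\A^{ns}$ be defined by the maximal minors of the coefficient matrix. This is a model of codimension $n-s+1$, where the coefficients of each $\ell_i$ are given a common weight, and it is $F$-rational \cite[Theorem 7.14]{HH94}.

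Its resolution is the Eagon--Northcott complex, which is the direct image of the Koszul complex of $\ell_1,\dots,\ell_n$ on $\PP^{s-1}_{S_0}$. In particular $G_c=H^{s-1}(\PP^{s-1}_{S_0},\cO(-n))$. Frobenius lifts to the Koszul complex, acting on the last term by $(\ell_1\cdots\ell_n)^{p-1}F$. We take $U$ to be the matrix of this operator on $G_c$.

\begin{lemma}\label{lem:det}
Specialize the coefficients to a ring in which $\ell_i=\sum_{j=1}^nM_{ij}x_j$, where the $x_j$ are ring elements and the $M_{ij}$ are linear forms in $v$. Put $f=\det(M_{ij})$. Then, modulo $(x_1^p,\dots,x_n^p)$, the matrix $U$ is $(x_1\cdots x_n)^{p-1}$ times the matrix of $f^{p-1}F$ on $H^{s-1}(\PP^{s-1},\cO(-n))$.
\end{lemma}

\begin{proof}
The group $\mathrm{GL}_n$ acts on the socle of $k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ by $\det^{p-1}$. This gives the polynomial identity $(\ell_1\cdots\ell_n)^{p-1}\equiv f^{p-1}(x_1\cdots x_n)^{p-1}$.
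\end{proof}

\section{The examples of codimension two}\label{sec:codim2}

We use the model $W_{4,3}$, so that the form $f$ in Lemma~\ref{lem:det} is a plane quartic. Let $\eta_j=[1/(v_jv_1v_2v_3)]$, for $j=1,2,3$, be the monomial basis of $H^2(\PP^2,\cO(-4))=H^3_{(v)}(k[v])_{-4}$.

\subsection{Plane quartics}

\begin{lemma}\label{lem:quartics}
There are six points of $\PP^2_k$ not on a conic, and quartics $f_0,g_1,g_2$ vanishing at them, such that for $i,j\in\{1,2\}$,
\[
f_0^{p-1}F(\eta_j)=0,\qquad f_0^{p-1}F(\eta_3)\neq0,\qquad g_if_0^{p-2}F(\eta_j)=\delta_{ij}\eta_3.
\]
If $p=2$, there are also quartics $g_1',g_2'$ vanishing at these points with $g_i'F(\eta_j)=\delta_{ij}\eta_1$.
\end{lemma}

\begin{proof}
For $p=2$ the required relations hold for
\[
f_0=v_1v_2v_3^2,\quad g_1=v_1^3v_2,\quad g_2=v_1v_2^3,\quad g_1'=v_1^2v_2v_3,\quad g_2'=v_2^3v_3.
\]
The square of a quadratic form kills every $F(\eta_j)$. By adding such squares we can make all five quartics vanish at any six points not on a conic.

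Let $p$ be odd. Consider the symmetric matrix with $1$'s on the diagonal and $\alpha_1,\alpha_2,\alpha_3$ in positions $(2,3),(1,3),(1,2)$. Assume that its principal minors are nonzero, and let $q$ be the quadratic form defined by its inverse. The principal minors of the inverse are nonzero too, so $f_0=q(v_1^2,v_2^2,v_3^2)$ defines a smooth curve $C$. Completing the square in $v_j^2$ shows that the quotient of $C$ by $v_j\mapsto-v_j$ is the elliptic curve $w^2=u^4-2\alpha_ju^2+1$. Its Hasse invariant is a polynomial in $\alpha_j$ of degree $(p-1)/2$ that is nonzero at $\pm1$. Take $\alpha_1=\alpha_2$ to be a root and $\alpha_3$ general. Frobenius acts on $H^1(C,\cO_C)=H^2(\PP^2,\cO(-4))$ by $f_0^{p-1}F$, and $\eta_j$ spans the invariants of $v_j\mapsto-v_j$. This gives the first two relations.

Let $\mathcal J=k[v]/(\partial_1f_0,\partial_2f_0,\partial_3f_0)$, a Gorenstein ring with socle degree $6$. The annihilator of the partial derivatives in $H^3_{(v)}(k[v])$ is a copy of $\mathcal J$, generated by $[1/\prod\partial_if_0]$ in degree $-9$. Fix $j\in\{1,2\}$ and let $a\leq p-2$ be maximal with $f_0^aF(\eta_j)\neq0$. Differentiating $f_0^{a+1}F(\eta_j)=0$ shows that $f_0^aF(\eta_j)\in\mathcal J$. Its degree $4a-4p$ is then at least $-9$, so $a=p-2$ and the element lies in $\mathcal J_1$. Comparing characters under the sign changes of the variables, we see that it is a nonzero multiple of $v_j$.

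Under the duality $\mathcal J_5=\mathcal J_1^*$, the class $\eta_3$ spans the functionals vanishing on $v_1$ and $v_2$. So for $g_i$ we may take a quartic whose class in $\mathcal J_4=\mathcal J_2^*$ is a suitable multiple of the functional ``coefficient of $v_iv_3$''. Only this class matters. The quartics in the Jacobian ideal span an $8$-dimensional space modulo $f_0$, so six general points of $C$ impose independent conditions on them. They also impose independent conditions on conics. We may therefore arrange that $g_1$ and $g_2$ vanish at six such points.
\end{proof}

\subsection{The construction}
Let $d\geq4$. Give $\PP^{d+2}$ coordinates $t_0,t_1,\xi_0,\dots,\xi_d$, and let $\Gamma$ be the line with ideal $J=(\xi_0,\dots,\xi_d)$. Put $w=\xi_5\cdots\xi_d$, which is $1$ if $d=4$, and
\[
x_i=t_0^p\xi_i-t_1^p\xi_{i-1}\quad(1\leq i\leq4),\qquad \rho=w^{p-1}(t_0\xi_0^{p-1}-t_1\xi_4^{p-1}).
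\]
Let $e\in k[t_0,t_1]$ be a general form of degree $\deg\rho+1$, and set
\[
f=ef_0+\rho\,(t_0g_1+t_1g_2)+wt_0\xi_0\,(t_0g_1'+t_1g_2'),
\]
where the last term is omitted if $p$ is odd.

By the Hilbert--Burch theorem, the ideal of the six points in Lemma~\ref{lem:quartics} is generated by the maximal minors of a $3\times4$ matrix of linear forms in $v$. Every quartic through the points is thus the determinant of this matrix with a fourth row appended. Taking the corresponding combination of fourth rows, we write $f=\det(M_{ij})$, and we put $\ell_i=\sum_jM_{ij}x_j$.

The coefficients of each $\ell_i$ are forms in $J$ of a common degree at least $p+1$. Add to each of the twelve coefficients a general form of the same degree in $J^{[p]}$. Call the result $\phi$, and let $X=\phi^{-1}(W_{4,3})\subseteq\PP^{d+2}$.

\begin{theorem}\label{thm:codim2}
The pair $(X,\Gamma)$ satisfies the conclusion of Theorem~\ref{main:examples}.
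\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transverse}, on each chart $\Omega$ of $\PP^{d+2}\smallsetminus\Gamma$ the map $\phi$ is transverse to the orbits of $G=\mathrm{GL}_4\times\mathrm{GL}_3$. Hence $G\times\Omega\to\A^{12}$ is smooth, and so is $G\times(X\cap\Omega)\to W_{4,3}$. By \ref{F3} we are in the situation of Notation~\ref{not:setup}.

Let $\tau\in\Gamma$. As local generators of $J$ take $x_1,\dots,x_4,\xi_5,\dots,\xi_d$, together with $\xi_0$ on the chart $t_0=1$ or with $\xi_4$ on the chart $t_1=1$. Put $x=x_1x_2x_3x_4$ and $n=4p(p-1)+1$. On either chart,
\[
x^{p-1}\rho\equiv(t_0^n-t_1^n)\,\zeta^{p-1}\bmod J^{[p]},
\]
and for $p=2$ also $xwt_0\xi_0\equiv t_0^n\zeta$. These elements are killed by $J$ modulo $J^{[p]}$. The forms added to $\phi$ do not change $U$ modulo $J^{[p]}$, so by Lemma~\ref{lem:det} the matrix $U$ is congruent to the matrix of
\[
x^{p-1}\bigl(e^{p-1}f_0^{p-1}-e^{p-2}f_0^{p-2}(f-ef_0)\bigr)F.
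\]
The product $e\cdot(t_0^n-t_1^n)$ has only simple zeros. In particular $JU_3\not\equiv0\bmod\fm^{[p]}$. By Lemma~\ref{lem:quartics}, the hypotheses of Lemma~\ref{lem:criterion} hold with
\begin{align*}
(c_1,c_2)&=-e^{p-2}(t_0^n-t_1^n)\,(t_0,t_1),&\theta&=(0,0,1)&&\text{if $p$ is odd},\\
(c_1,c_2)&=(t_0,t_1),&\theta&=(t_0^n,0,t_0^n-t_1^n)&&\text{if }p=2.
\end{align*}
So $X$ is $F$-rational at $\tau$, and no Cartier divisor through $\tau$ is $F$-injective. The last assertion of Theorem~\ref{main:examples} follows because a hyperplane meets every projective curve.
\end{proof}

\section{The three-dimensional examples}\label{sec:threefolds}

\subsection{Characteristic at least five}
Give $\PP^{p+2}$ coordinates $t_0,t_1,\xi_0,\dots,\xi_p$, and let $\Gamma$ be the line with ideal $J=(\xi_0,\dots,\xi_p)$. Put $x_i=t_0^p\xi_i-t_1^p\xi_{i-1}$ for $1\leq i\leq p$. Let $\ell_i=v_1x_i-v_2x_{i+1}$ for $i<p$, and let
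\[
\ell_p=v_1\bigl(t_0x_p+t_1^3\xi_p^{p-3}(\xi_{p-1}^2-\xi_{p-2}\xi_p)\bigr)+v_2\bigl(-t_1x_1+t_0^3\xi_0^{p-3}(\xi_1^2-\xi_0\xi_2)\bigr).
\]
Add general forms in $J^{[p]}$ to the $2p$ coefficients to obtain $\phi$, and let $X=\phi^{-1}(W_{p,2})$.

\begin{theorem}\label{thm:p5}
If $p\geq5$, then $(X,\Gamma)$ satisfies the conclusion of Theorem~\ref{main:examples} with $d=3$.
\end{theorem}

\begin{proof}
The model is smooth away from the origin, and $2p>p+2$. So $X\smallsetminus\Gamma$ is a smooth threefold by Lemma~\ref{lem:transverse}. The substitution $t_0\leftrightarrow t_1$, $\xi_i\leftrightarrow\xi_{p-i}$, $v_1\leftrightarrow v_2$ permutes the $\ell_i$, so it suffices to treat a point $\tau\in\Gamma$ in the chart $t_0=1$. There $J=(\xi_0,x_1,\dots,x_p)$, and we take $t=t_1-t_1(\tau)$. We have
\[
\xi_i^2-\xi_{i-1}\xi_{i+1}=\xi_ix_i-\xi_{i-1}x_{i+1},\qquad \xi_i\equiv t_1^{pi}\xi_0\bmod(x_1,\dots,x_p).
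\]
Thus Lemma~\ref{lem:det} applies. Up to sign, the determinant is found by substituting $v_1^{j-1}v_2^{p-j}$ for $x_j$ in $\ell_p=\sum M_{pj}x_j$. Modulo $(x_1,\dots,x_p)$ this gives $f=f_0+\xi_0^{p-2}g$, where $g\in k[t_1][v_1,v_2]$ and
\[
f_0=v_1^p-t_1v_2^p,\qquad g\equiv t_1^{a}v_1^{p-1}v_2-v_1v_2^{p-1}\bmod(v_1^p,v_2^p)
\]
for some $a>0$. Since $2(p-2)\geq p$, we have $f^{p-1}\equiv f_0^{p-1}-\xi_0^{p-2}gf_0^{p-2}\bmod\xi_0^p$.

On the basis $[v_1^{-j}v_2^{j-p}]$, $1\leq j\leq p-1$, of $H^1(\PP^1,\cO(-p))$ we compute
\[
f_0^{p-2}F[v_1^{-j}v_2^{j-p}]=\binom{p-2}{j-1}(-t_1)^{p-1-j}\,[v_1^{-p}v_2^{-p}].
\]
Hence $f_0^{p-1}F=0$. Put $\theta=[gv_1^{-p}v_2^{-p}]$, a vector that does not vanish at $\tau$. Then \eqref{eq:socle} becomes
\[
F\langle\lambda\rangle=\left[c_\lambda(t_1)\,\theta\,/\,t^p\xi_0^2x_1\cdots x_p\right],
\]
where $\lambda\mapsto c_\lambda$ is a bijection from $k^{p-1}$ onto the polynomials of degree at most $p-2$.

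For $\lambda\neq0$ we get $\xi_0F\langle\lambda\rangle\neq0$. So $R$ is $F$-injective, and by \ref{F2} no nonzero socle element lies in $0^*$. Thus $R$ is $F$-rational. If $c_\lambda=t^{p-2}$, then $F\langle\lambda\rangle$ is killed by $\fm^3\supseteq\fm^{p-1}$, and \ref{F1} applies.
\end{proof}

\subsection{A model built from two conics}
For $p=2$ and $p=3$ we need another model of codimension three. Let $Q_1-v_3^2$ and $Q_2$ be generic linear combinations of $v_1v_3$, $v_2v_3$, $v_1^2$, $v_1v_2$, $v_2^2$. Let $P$ be the polynomial ring in the ten coefficients. The coefficients of $v_1v_3$ and $v_2v_3$ get weight $1$ and the others weight $2$. Put
\[
\widetilde W=V(Q_1,Q_2)\subseteq\PP^2_P,\qquad T=H^0(\widetilde W,\cO),\qquad W=\Spec T.
\]
The Koszul complex gives an exact sequence
\[
0\longrightarrow P\longrightarrow T\xrightarrow{\ \pi\ }H^2(\PP^2_P,\cO(-4))=P^3\longrightarrow0,
\]
and Frobenius induces $(Q_1Q_2)^{p-1}F$ on the quotient.

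Choose lifts $z_1,z_2,z_3\in T$ of $\eta_1,\eta_2,\eta_3$ that are homogeneous of weights $3,3,2$, and homogeneous of degree one in the coefficients of $Q_2$. The latter grading shows that $z_iz_j\in P_+T$. So $T$ is free over $P$ with $T/P_+T=k[z]/(z)^2$. Hence $W\subseteq\A^{13}=\Spec P[z_1,z_2,z_3]$ is a model with $c=r=3$.

\begin{lemma}\label{lem:conics}
The singular locus of $W$ has codimension at least $7$ in $\A^{13}$. For a suitable basis of $G_3$, modulo the $p$-th powers of the thirteen variables,
\begin{equation}\label{eq:U}
U_j\equiv\sum_{0\leq\beta_1,\beta_2,\beta_3<p}(z_1z_2z_3)^{p-1}z^{-\beta}\,\pi(z^\beta z_j^p).
\end{equation}
\end{lemma}

\begin{proof}
The scheme $\widetilde W$ is an affine bundle over $\PP^2\smallsetminus\{[0:0:1]\}$, so it is smooth. It maps isomorphically to $W$ over the locus where $Q_1$ and $Q_2$ have no common factor. The pairs with a common factor form a $6$-dimensional subset of $\Spec P$, which proves the first claim.

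Consider the homogeneous map
\[
T\otimes_PH^{10}_{P_+}(P)\longrightarrow H^{13}_{(P_+,z)}(P[z])^3,\qquad \eta\longmapsto\sum_{\beta\geq0}\frac{\pi(z^\beta\eta)}{z^\beta z_1z_2z_3}.
\]
It is $P[z]$-linear and sends the socle basis given by $z_1,z_2,z_3$ to the standard socle basis. It is therefore an injective hull, and it agrees with the embedding defined by $G_\bullet$ for a suitable basis of $G_3$. Applying it to the Frobenius image of the $j$-th socle basis element gives \eqref{eq:U}.
\end{proof}

\subsection{Characteristic two}
Specialize to $Q_1=v_3^2+av_1^2+bv_2^2$ and $Q_2=v_2(xv_1+uv_3)$ over $k[a,b,u,x]$, and write $s=v_3/v_1$. The charts $v_1\neq0$ and $v_2\neq0$ cover $\widetilde W$. Define functions on them, respectively, by
\[
z_1=\bigl(s(x+us),\ 0\bigr),\qquad z_2=\bigl(buv_2/v_1,\ (xv_3+auv_1)/v_2\bigr),\qquad z_3=(x+us,\ 0).
\]
Modulo $Q_1$, the two expressions for $z_j$ differ by $v_3Q_2/(v_jv_1v_2)$. So $z_j$ is a global function with $\pi(z_j)=[v_3/(v_jv_1v_2Q_1)]=\eta_j$, and we choose the lifts in $T$ so that they specialize to these.

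We compute on the schematically dense chart $v_1\neq0$, where $v_2z_3=0$ and $s^2z_3=az_3$. Modulo $(x^2,u^2)$ we find
\[
z_3^2=uz_1+xz_3,\qquad z_1^2=az_3^2,\qquad z_2^2\equiv bz_3^2,\qquad z_iz_3^2\equiv0\quad(i=1,2,3).
\]
By \eqref{eq:U}, modulo squares of variables,
\begin{equation}\label{eq:p2}
U_3\equiv z_1z_2z_3\,(u,0,x),\qquad U_1\equiv aU_3,\qquad U_2\equiv bU_3.
\end{equation}

\begin{theorem}\label{thm:p2}
Theorem~\ref{main:examples} holds for $p=2$ and $d=3$.
\end{theorem}

\begin{proof}
Give $\PP^6$ coordinates $t_0,t_1,\xi_0,\dots,\xi_4$, and let $\Gamma$ be the line with ideal $J=(\xi_0,\dots,\xi_4)$. Let $u,y,x,z_1,z_2,z_3$ be general forms of degrees $3,5,6,9,9,6$ among those that are linear in $\xi$. Set $a=t_0y$ and $b=t_1y$. This defines thirteen forms, some of them zero, whose degrees are three times the weights. Add a general element of $J^{[2]}$ to each to obtain $\phi$, and let $X=\phi^{-1}(W)$. By Lemmas~\ref{lem:transverse} and~\ref{lem:conics}, $X\smallsetminus\Gamma$ is a smooth threefold.

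Let $\theta_1$ and $\theta_3$ in $k[t_0,t_1]$ be the determinants of $(y,z_1,z_2,z_3,u)$ and $(y,z_1,z_2,z_3,x)$, viewed as linear forms in $\xi$. The forms $y,z_1,z_2,z_3$ are independent at every point of $\Gamma$, since dependence has codimension two. Because $x$ and $u$ are general, $\theta_3$ has only simple zeros, and none of them is a zero of $t_0\theta_1$. With $\zeta=\xi_0\cdots\xi_4$, equation \eqref{eq:p2} gives $yU_3\equiv\zeta\theta$ and $U_j\equiv t_{j-1}\zeta\theta$ modulo $J^{[2]}$ for $j=1,2$. So Lemma~\ref{lem:criterion} applies at every point of $\Gamma$.
\end{proof}

\subsection{Characteristic three}
Here $T$ has rank prime to $p$ over $P$, so we may choose the $z_j$ of trace zero. Then $z_j^3$ also has trace zero, and it is determined by $\pi(z_j^3)$. Over $k[a,b,e,x,y]$ put
\[
\alpha=v_1^2+v_2^2,\quad\mu=v_1v_2,\quad l=y(av_1+bv_2),\quad l'=y(bv_1+av_2),\quad q=x\alpha+ey\mu,
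\]
and specialize to $Q_1=v_3^2+l'v_3+q$ and $Q_2=lv_3+x\mu$. Then
\[
Q_1Q_2=lv_3^3+(x\mu+ll')v_3^2+(x\mu l'+ql)v_3+x\mu q.
\]
Modulo $(x^3,y^3,\mu^3)$, the coefficients of $1$, $v_3$, and $v_3^2$ in $(Q_1Q_2)^2$ are
\[
0,\qquad ex^2y^2\mu^2(av_1^3+bv_2^3),\qquad x^2(\alpha l-\mu l')^2=x^2y^2(av_1^3+bv_2^3)^2.
\]
The classes $F(\eta_1)$ and $F(\eta_2)$ are killed by $(v_1^6,\mu^3,v_2^6,v_3^3)$. Therefore $z_1^3\equiv ea\,x^2y^2z_3$ and $z_2^3\equiv eb\,x^2y^2z_3$ modulo $(x^3,y^3)$. Modulo $(x^3,y)$ we have $(Q_1Q_2)^2\equiv x^2\mu^2v_3^4$, so that $z_3^3\equiv x^2z_3$. The products $z_iz_j$ lie in the ideal $(x,y)$. Hence, with $\zeta=xyz_1z_2z_3$ and $\theta=(0,0,1)$, formula \eqref{eq:U} yields
\begin{equation}\label{eq:p3}
U_1\equiv ea\,\zeta^2\theta,\qquad U_2\equiv eb\,\zeta^2\theta,\qquad y^2U_3\equiv\zeta^2\theta\quad\bmod(x,y,z_1,z_2,z_3)^{[3]}.
\end{equation}

\begin{theorem}\label{thm:p3}
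Theorem~\ref{main:examples} holds for $p=3$ and $d=3$.
\end{theorem}

\begin{proof}
Let $y,a,b,e,x,z_1,z_2,z_3$ be general forms on $\PP^6$ of degrees $1,3,3,7,8,12,12,8$. Then $J=(x,y,z_1,z_2,z_3)$ defines a smooth curve $\Gamma$. The specialization above gives thirteen forms whose degrees are four times the weights. Add a general multiple of $y^3$ to each of the ten coefficients to obtain $\phi$, and let $X=\phi^{-1}(W)$.

By Lemmas~\ref{lem:transverse} and~\ref{lem:conics}, $X\smallsetminus V(y)$ is a smooth threefold. When $y=0$ and $x\neq0$, the conics $v_3^2+x\alpha$ and $x\mu$ meet in four distinct points. So $(X\cap V(y))\smallsetminus\Gamma$ is the preimage of a smooth curve in $\A^4$ under the general forms $x,z_1,z_2,z_3$ on $V(y)=\PP^5$. It is a smooth surface by Lemma~\ref{lem:transverse}. Every component of $X$ has dimension at least three, so $X\smallsetminus\Gamma$ is a smooth threefold.

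Cubics generate $2$-jets on $\Gamma$. Hence the $2$-jets of $a$ and $b$ are independent at every point of $\Gamma$, and their $1$-jets are independent outside a finite set. The form $e$ has simple zeros on $\Gamma$ that avoid this set. So every nontrivial combination of $c_1=ea$ and $c_2=eb$ vanishes to order at most two at each point. By \eqref{eq:p3}, Lemma~\ref{lem:criterion} applies at every point of $\Gamma$.
\end{proof}

Theorems~\ref{thm:codim2}, \ref{thm:p5}, \ref{thm:p2}, and~\ref{thm:p3} together prove Theorem~\ref{main:examples}.

\section{Bertini's theorem below the threshold}\label{sec:positive}

\subsection{The generic hyperplane section}
Let $X\subseteq\PP^N_k$ be a locally closed $F$-rational threefold. Put $L=k(a_0,\dots,a_N)$, and let $Y\subseteq X_L$ be the section by the hyperplane with coefficients $a_i$. Consider an affine open $\Spec R\subseteq X$ with affine coordinates $x_1,\dots,x_N$. Over it, $Y$ is the spectrum of a localization of $R[a_1,\dots,a_N]$, with $a_0=-\sum a_ix_i$. Thus $Y$ is an $F$-rational surface. It is geometrically integral by the classical Bertini theorem.

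\begin{lemma}\label{lem:reduction}
If $Y_{\overline L}$ is $F$-injective, then a general hyperplane section of $X$ is $F$-rational.
\end{lemma}

\begin{proof}
For a family of finite type over a $k$-variety, if the generic fiber is geometrically integral and geometrically $F$-rational, then general closed fibers are $F$-rational \cite[Section 4.2]{DSPS25}. So it suffices to show that $Y_{L'}$ is $F$-rational for each finite extension $L'/L$. We argue as in \cite[Lemma 4.1]{DSPS25}. Separable extensions are covered by \ref{F3}. Let $A\subseteq A'$ be local rings related by a finite purely inseparable base change, with $A$ being $F$-rational and $A'$ being $F$-injective. A power of Frobenius maps the module $0^*$ of $A'$ into that of $A$, which is zero. Hence $A'$ is $F$-rational.
\end{proof}

By the classical Bertini theorem, $Y$ is smooth over $L$ except at the finitely many points where the generic hyperplane meets the curves in the singular locus of $X$. These intersections are transverse. Let $(A,\fm,\kappa)$ be the local ring of $Y$ at a nonsmooth point. Then $\kappa/L$ is finite and separable, and $A$ is a rational singularity by \cite{Smi97}. If $m$ is its multiplicity, then $A$ has embedding dimension $m+1$, and hence Cohen--Macaulay type $m-1$ \cite{Art66,Lip69}. In particular
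\begin{equation}\label{eq:mult}
m\leq N-2.
\end{equation}

\begin{proposition}\label{prop:type2}
If $m\leq3$, then $A\otimes_L\overline L$ is $F$-injective.
\end{proposition}

\begin{proof}
Let $\sigma$ be the socle of $H^2_\fm(A)$, so that $\dim_\kappa\sigma\leq2$. The ring $\bar A=A/\fm^{[p]}$ acts on the submodule generated by $F(\sigma)$. Since $\kappa/L$ is separable, $\kappa'=\bar A^p[L]\cong\kappa^p\otimes_{L^p}L$ is a subfield of $\bar A$ mapping isomorphically onto $\kappa$. It has $p$-basis $a_0,\dots,a_N$ over $\bar A^p$. Let $\partial_0,\dots,\partial_N$ be the dual derivations of $\kappa'$.

It suffices to show that $F$ takes a $\kappa$-basis of $\sigma$ to $\kappa'$-independent elements. Indeed, $F$ then takes an $L$-basis of $\sigma$ to $L$-independent elements. For $L'/L$ purely inseparable, Frobenius is therefore injective on $\sigma\otimes_LL'$, which is the socle of $H^2_\fm(A\otimes_LL')$. Separable base change preserves $F$-injectivity.

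If the independence fails, then $\sigma$ has a basis $\eta,\eta'$ with $F(\eta')=uF(\eta)$ for some $u\in\kappa'$. Here $u\notin\bar A^p$, because $F$ is injective. For $1\leq i\leq N$, the $R$-linear derivation $\partial/\partial a_i$ of $A$ acts on $H^2_\fm(A)$ and kills the image of $F$. On $\kappa'$ it is given by $\partial_i-x_i\partial_0$. Hence
\[
(\partial_iu-x_i\,\partial_0u)\,F(\eta)=0\qquad(1\leq i\leq N).
\]
If $\partial_0u=0$, then every $\partial_iu$ vanishes and $u\in\bar A^p$, which is false. So $\partial_0u\neq0$, and the line $\kappa'F(\eta)$ is stable under all the $x_i$. It is thus an $A$-submodule of length one. It follows that $F(\sigma)\subseteq\sigma$. Then $\sigma\subseteq0^*$, contradicting the $F$-rationality of $A$.
\end{proof}

\subsection{Large coefficients of the fundamental cycle}
In this subsection we consider a rational surface singularity of multiplicity $m$ over an algebraically closed field. The exceptional divisor $E=\sum E_i$ of its minimal resolution is a tree of smooth rational curves with $K\cdot E_i=-E_i^2-2\geq0$. The fundamental cycle $Z=\sum z_iE_i$ satisfies
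\begin{equation}\label{eq:Z}
m=\sum z_i(-Z\cdot E_i),\qquad m-2=\sum z_i(K\cdot E_i)
\end{equation}
by \cite{Art66}. We also use Laufer's algorithm \cite{Lau72}: start from any $E_i$, and repeatedly add a curve having positive intersection with the current cycle. The process ends at $Z$, and each of these positive intersection numbers equals $1$.

A \emph{node} is a curve with at least three neighbors. The \emph{branches} at a node are the connected components of the rest of the graph, and a \emph{twig} is a branch containing no node. The \emph{determinant} $u\geq2$ of a twig is the absolute value of the determinant of its intersection matrix.

The cycles in the next proof are those used by N\'emethi \cite{Nem05}. The coloring argument is modeled on Graham's proof \cite{Gra63} of Uspensky's theorem on Beatty sequences.

\begin{lemma}\label{lem:node}
Let $E_0$ be a node whose coefficient $n=z_0$ exceeds $m$. Then $E_0^2=-2$, there are exactly three branches at $E_0$, and the following hold.
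\begin{enumerate}[label=(\alph*)]
\item If $u,u'$ are the determinants of two twigs at $E_0$, then $u+u'\geq n-1$ and $\operatorname{lcm}(u,u')\geq n$.
\item If all three branches are twigs, then one of them has determinant at least $n-1$.
\item If all neighbors of $E_0$ have coefficient less than $n$, then there is an anti-nef cycle whose coefficient at $E_0$ lies strictly between $n$ and $2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Z} we have $E_0^2=-2$ and $Z\cdot E_0=0$. For $j\geq0$, let $Z_j$ be the smallest integral cycle with coefficient $j$ at $E_0$ such that $Z_j\cdot E_i\leq0$ for all $i\neq0$. Write $j-d_l(j)$ for its coefficient at the neighbor of $E_0$ in the $l$-th branch. Then $Z_j\cdot E_0=j-\sum_ld_l(j)$. Since $Z_{i+j}\leq Z_i+Z_j$, each function $d_l$ is superadditive.

The cycle $Z_{j+1}$ is obtained from $Z_j+E_0$ by steps of Laufer's algorithm away from $E_0$. So $Z_1,\dots,Z_n=Z$ all occur in one run of the algorithm, and
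\begin{equation}\label{eq:sum}
\sum_ld_l(j)=j-1\quad(1\leq j<n),\qquad\sum_ld_l(n)=n.
\end{equation}
Every neighbor of $E_0$ occurs in $Z_1$, and $Z_1\cdot E_0=1$. Hence there are three branches and $d_l(1)=0$. In particular each $d_l$ is nondecreasing. Say that $j$ has \emph{color} $l$ if $d_l(j)>d_l(j-1)$. By \eqref{eq:sum}, each integer in $[2,n-1]$ has exactly one color.

We claim that at most two colors occur in $[2,n-2]$. Say $2$ has color $1$, and the first integer $j_0\geq3$ of another color has color $2$. Then $d_1(j_0-1)=j_0-2$ and $d_2(j_0)=1$. By superadditivity, any $j_0-1$ consecutive integers in $[2,n-1]$ include at most one that is not of color $1$, and any $j_0$ consecutive ones include one of color $2$. If some $j\leq n-2$ had color $3$, the first property would force all other integers in $[j-j_0+2,\,j+1]$ to have color $1$. This contradicts the second property and proves the claim.

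Suppose the $l$-th branch is a twig of determinant $u$. There is an integral cycle $\Theta$, supported on the twig and $E_0$, that is orthogonal to the curves of the twig and whose coefficients increase strictly from $1$ at the tip to $u$ at $E_0$. Adding $\Theta$ shows that
\begin{equation}\label{eq:period}
d_l(j+u)=d_l(j)+d_l(u).
\end{equation}
Let $c<u$ be the coefficient of $\Theta$ next to $E_0$. On the twig, $Z_u=\Theta$ and $Z_{u-1}\geq(1-1/u)\Theta$ by negative definiteness. So $d_l(u-1)\leq u-1-c<d_l(u)$. Hence all positive multiples of $u$ have color $l$. This proves (b) and the second inequality in (a).

If two twigs $l,l'$ had $u+u'\leq n-2$, then by the claim $d_l(j)+d_{l'}(j)=j-1$ on $[1,n-2]$. By \eqref{eq:period} we would get $u+u'-1=(u-1)+(u'-1)$. This is absurd, so (a) holds.

For (c), the hypothesis says that $d_l(n)\geq1$ for all $l$. By \eqref{eq:sum}, some $l$ has $d_l(n)=d_l(n-1)$. Let $j<n$ be minimal with $d_l(j)=d_l(n)$. Then $d_l(2j)\geq2d_l(n)>d_l(n)$, so $i=2j-n$ satisfies $0<i<j$. By minimality of $j$ we have $d_l(2j)>d_l(n)+d_l(i)$. Adding the superadditivity inequalities for the other two branches gives $\sum d_{l'}(2j)\geq n+(i-1)+1=2j$. Thus $Z_{2j}$ is anti-nef.
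\end{proof}

\begin{lemma}\label{lem:peak}
Suppose that $p\geq5$ and $m<p$, and let $E_0$ be a node with $n=z_0\geq p$. Then $n<2p$, and $z_i<n$ for all $i\neq0$.
\end{lemma}

\begin{proof}
On each twig, consider the $\mathbb Q$-cycle having degree $-1$ on the tip and degree $0$ on the other curves of the twig. This is its \emph{bark} \cite{Fuj82}. Its coefficients lie in $(0,1)$, and the coefficient next to the node is $1/u$. Let $\Delta$ be $E$ minus the sum of all barks. Then $K+\Delta$ has degree zero on every curve that is not a node. On a node $E_i$ its degree is
\[
\epsilon_i=\#\{\text{neighbors of }E_i\}-2-\sum_{\text{twigs at }E_i}1/u.
\]
If there is more than one node, then each node has a branch that is not a twig, and so every $\epsilon_i\geq0$. Intersecting with $Z$ gives
\begin{equation}\label{eq:budget}
\sum_{\text{nodes}}z_i\epsilon_i+(-\Delta\cdot Z)=m-2\leq p-3,\qquad\text{where }-\Delta\cdot Z>0.
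\end{equation}
If $n\geq2p\geq10$, then parts (a) and (b) of Lemma~\ref{lem:node} give
\[
n\epsilon_0\geq\frac n2-\frac n{n-3}-\frac n{n-1}>p-3,
\]
contradicting \eqref{eq:budget}. So $n<2p$.

Next suppose that two nodes have coefficient at least $p$, and let $E_i$ be either of them. It has at most two twigs. If it has at most one, then $\epsilon_i\geq1/2$. Otherwise the determinants $u\leq u'$ satisfy $u+u'\geq p-1$ and $\operatorname{lcm}(u,u')\geq p$.

Let $p\geq7$. Either $u=2$ and $u'\geq p-2$, or $u\geq3$ and $1/u+1/u'\leq1/3+1/(p-4)$. In all cases $\epsilon_i\geq1/2-1/(p-2)$. Hence $z_i\epsilon_i\geq p/2-7/5>(p-3)/2$ for both nodes, contradicting \eqref{eq:budget}.

Let $p=5$. Then $(u,u')\neq(2,2)$, so $z_i\epsilon_i\geq1$ unless $z_i=5$ and $(u,u')=(2,3)$. In that exceptional case $z_i\epsilon_i=5/6$. Moreover, the twig of determinant $2$ is then a $(-2)$-curve on which $Z$ has odd degree, so $-\Delta\cdot Z\geq1/2$. In every case the left side of \eqref{eq:budget} exceeds $2$, again a contradiction.

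So $E_0$ is the only node with coefficient at least $p$. Let $\Sigma$ be a connected component of the set of curves whose coefficient is maximal. By \eqref{eq:Z}, its members are $(-2)$-curves orthogonal to $Z$. A member that is not a node therefore has two neighbors, both in $\Sigma$. Thus every end of the tree $\Sigma$ is a node, and so $\Sigma=\{E_0\}$.
\end{proof}

\subsection{Singularities of multiplicity less than $p$}

\begin{theorem}\label{thm:surface}
Let $\kappa$ be a separably closed $F$-finite field of characteristic $p\geq5$. Let $(A,\fm)$ be the local ring of a surface over $\kappa$ at a rational point, away from which the surface is smooth. If $A$ is $F$-rational of multiplicity $m<p$, then $B=A\otimes_\kappa\overline\kappa$ is $F$-injective.
\end{theorem}

\begin{proof}
We may assume that $A$ is singular. It is a rational singularity by \cite{Smi97}. Let $V\to\Spec A$ be its minimal resolution, and compute intersection numbers and Euler characteristics over $\kappa$. By \cite{Lip69}, the divisor $K$ is nef, \eqref{eq:Z} holds, and $H^1(\cO_D)=0$ for every exceptional cycle $D>0$.

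\emph{Step 1: $V$ is smooth over $\kappa$.} Each $h_i=h^0(\cO_{E_i})$ is a power of $p$ dividing all intersection numbers with $E_i$. Since $m<p$, some $h_i$ equals $1$. Suppose that not all do. Then there are adjacent curves $E_1,E_2$ with $h_1=1$ and $E_1\cdot E_2\geq h_2\geq p$. Put $b=-E_1^2$. We have
\[
1\leq\chi(\cO_{2E_1+E_2})=2+b+h_2-2E_1\cdot E_2\leq2+b-p,
\]
so $b\geq p-1$. Also $z_1b\geq p$, because $Z\cdot E_1\leq0$. Whether $z_1=1$ or $z_1\geq2$, it follows that $m-2\geq z_1(b-2)\geq p-2$, a contradiction.

So each $E_i$ is an integral Gorenstein curve with $h^0=1$ and $h^1=0$, that is, an integral plane conic. As $\kappa$ is separably closed and $p\neq2$, this conic is $\PP^1_\kappa$. Hence $V$ is smooth. The ring $B$ is normal by Serre's criterion. It is a rational singularity with minimal resolution $\overline V=V\otimes\overline\kappa$, and it has the same graph and multiplicity as $A$.

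\emph{Step 2: a one-form.} Suppose that $0\neq\eta\in H^2_\fm(B)=H^1(\overline V\smallsetminus E,\cO)$ satisfies $F(\eta)=0$. By the sequence $0\to\cO\xrightarrow{F}\cO\to d\cO\to0$, the class $\eta$ comes from a locally exact one-form $\alpha\neq0$ on $\overline V\smallsetminus E$. Let $D=\sum w_iE_i$ be the smallest effective cycle such that $\alpha$ is a section of $\Omega^1_{\overline V}(\log E)(D)$.

Near each point of $E$ we have $\alpha=dg$ with $g\in\cO(D)$. To see this, take local coordinates with $E\subseteq V(s_1s_2)$, and write a rational primitive as $g=\sum g_{ij}^ps_1^is_2^j$, summed over $0\leq i,j<p$ with $(i,j)\neq(0,0)$. Then
\[
\alpha=\sum g_{ij}^ps_1^is_2^j\left(i\,\frac{ds_1}{s_1}+j\,\frac{ds_2}{s_2}\right).
\]
Since $\cO(D)$ decomposes along the monomials $s_1^is_2^j$, each term of $g$ lies in $\cO(D)$. The $p$-th roots of the differences of these local primitives form a cocycle representing $\eta$. Therefore
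\begin{equation}\label{eq:image}
\eta\in\operatorname{im}\bigl(H^1(\overline V,\cO(\lfloor D/p\rfloor))\to H^2_\fm(B)\bigr).
\end{equation}
In particular $D\neq0$.

\emph{Step 3: $\lfloor D/p\rfloor$ is a single $(-2)$-curve.} Let $\mu=\max w_i/z_i$. There is a curve $E_0$ with $w_0=\mu z_0$ and $D\cdot E_0<0$. Indeed, if $D=\mu Z$, take any curve with $Z\cdot E_0<0$. Otherwise take a curve that meets the support of $\mu Z-D$ without lying in it. Put $n=z_0$.

Consider the residue sequence
\[
0\to\Omega^1_{E_0}(\log(E-E_0))\to\Omega^1_{\overline V}(\log E)|_{E_0}\to\cO_{E_0}\to0,
\]
twisted by $D$. The restriction $\alpha|_{E_0}$ is a nonzero section of the middle term, and its residue vanishes because $D\cdot E_0<0$. So the twisted first term has a nonzero section, which forces $E_0$ to be a node. A local primitive $g$ has a pole of order exactly $w_0$ along $E_0$, and the residue is $-w_0$ times its leading coefficient. Hence $p\mid w_0$.

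Suppose that $x\in B$ vanishes along $E_0$ to an order $j$ prime to $p$. Then $dx/x$ has nonzero residue along $E_0$, so $\alpha\wedge dx$ has order exactly $j-w_0$ along $E_0$ as a section of $\omega_{\overline V}(E)$. This two-form is regular on $\overline V\smallsetminus E$, hence on $\overline V$ because $B$ is rational. We conclude that
\begin{equation}\label{eq:pole}
w_0<j.
\end{equation}
If $D'$ is an anti-nef cycle, then $\cO(-D')$ is globally generated \cite[Theorem 12.1]{Lip69}. So \eqref{eq:pole} applies whenever $j$ is prime to $p$ and is the coefficient of $E_0$ in an anti-nef cycle.

If $p\nmid n$, we get $p\leq w_0<n$. Thus $n\geq p$ whether or not $p$ divides $n$. By Lemma~\ref{lem:peak}, $n<2p$ and $z_i<n$ for $i\neq0$. If $n\neq p$, then $w_0<n<2p$. If $n=p$, then Lemma~\ref{lem:node}(c) and \eqref{eq:pole} give $w_0<2p$. In both cases $w_0=p$. For $i\neq0$ we then have $w_i\leq pz_i/n<p$. So $\lfloor D/p\rfloor=E_0$, and $E_0^2=-2$.

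\emph{Step 4: descent.} The space $H^1(V,\cO(E_0))=H^1(\PP^1_\kappa,\cO(-2))$ is one-dimensional. By \eqref{eq:image} and flat base change, $\eta$ is a $\overline\kappa$-multiple of a class in $H^2_\fm(A)$. That class is nonzero and killed by Frobenius, contradicting the $F$-injectivity of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:bertini}]
If $d\leq2$, then $X$ is normal and so has finitely many singular points, and a general hyperplane section is smooth. If $N\leq d+1$, then $X$ is Gorenstein and $F$-rational, hence strongly $F$-regular. A general hyperplane section is then strongly $F$-regular by \cite[Theorem 6.1]{SZ13}.

It remains to treat $d=3$ and $N<\max\{6,p+2\}$. If $N\leq5$, then $m\leq3$ at every nonsmooth point of $Y$ by \eqref{eq:mult}, and Proposition~\ref{prop:type2} applies. If $6\leq N\leq p+1$, then $p\geq5$ and $m<p$ by \eqref{eq:mult}. Base change to the separable closure of $L$ preserves $F$-rationality and multiplicities, and it makes the nonsmooth points rational, so Theorem~\ref{thm:surface} applies. In both cases $Y_{\overline L}$ is $F$-injective, and Lemma~\ref{lem:reduction} completes the proof.
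\end{proof}

\end{document}
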